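\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{constr}[thm]{Standard Construction}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\pc}{\operatorname{pc}}
\newcommand{\dc}{\operatorname{dc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{The size of convex decompositions\\ of piecewise linear functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the ways of writing a continuous piecewise linear function on $\R^n$ as a difference of two convex ones. Brandenburg, Grillo, and Hertrich asked whether a function that is affine on the $q$ cells of a polyhedral complex always has such a decomposition with a number of pieces polynomial in $n$ and $q$. We show that the answer is no: there are functions with $n\leq q$ that need $q^{\Omega(\log q)}$ pieces. We further show that for $q\geq n^n$ the worst case is $q^{\Theta(n)}$, so that in this range the classical construction by hyperplane arrangements is optimal up to a constant factor in the exponent. The same lower bounds hold for regular refinements of polyhedral subdivisions.

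Our method is to read a monotone convex function as the upper expectation of a convex set of valuations, and to pass from the cone of valuations to the probability distributions at its tip. There the total mass is bounded, and this forces one of the valuations to have large support. A lifting argument then turns one large support into many pieces.
\end{abstract}

\section{Introduction}

This paper is about the cost of writing a continuous piecewise linear function $f\colon\R^n\to\R$ in the form
\[ f=g-h \]
with $g$ and $h$ convex and piecewise linear. Such a \emph{decomposition} always exists. It is a common first step when methods for convex functions are applied to non-convex ones, in optimisation, in tropical geometry, and in the theory of neural networks. Following~\cite{BGH25}, we say that $f$ has at most $q$ \emph{pieces} if it is affine on each cell of a polyhedral complex that covers $\R^n$ and has at most $q$ maximal cells. We write $\dc(n,q)$ for the least $N$ such that every function on $\R^n$ with at most $q$ pieces has a decomposition in which $g$ and $h$ each have at most $N$ pieces. Extending the walls of the complex to hyperplanes gives $\dc(n,q)\leq q^{2n}$. Brandenburg, Grillo, and Hertrich~\cite{BGH25} pose as an open problem whether $\dc(n,q)$ is bounded by a polynomial in $n$ and $q$.

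We show that it is not. For infinitely many $q$ there is an $n\leq q$ with
\[ \dc(n,q)\ \geq\ q^{(\log_2 q)/256} \]
We also find the order of the exponent when the number of pieces is large compared with the dimension:
\[ q^{n/90}\ \leq\ \dc(n,q)\ \leq\ q^{2n}\qquad (n\geq 12,\ q\geq n^n) \]
The examples are explicit. The lower bounds persist if $g-h$ need only approximate the example within a fixed uniform error, and they apply equally to the number of cells needed to refine a polyhedral subdivision to a regular one.

Our method has a parallel in Keimel and Plotkin's work on mixed powerdomains~\cite{KP17}. There a nondeterministic choice between probabilistic choices is a convex set of valuations, such a set is represented by a sublinear functional, and questions are carried between the cone of all valuations and the subprobability valuations forming its tip. After a linear correction, a convex piecewise linear function is a functional of this kind with constant terms added, and its pieces are the generators of the convex set. Keimel and Plotkin pass from the tip to the cone, where calculation is easier. We travel in the other direction, because at the tip the total mass is bounded. The bound limits how much a functional can bend, and we design our examples to demand more bending than is available. The proofs below do not depend on the theorems of~\cite{KP17}.

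Decompositions have been studied by many authors. Existence proofs and constructions were given by Melzer~\cite{Mel86} and by Kripfganz and Schulze~\cite{KS87}. Hertrich, Basu, Di Summa, and Skutella~\cite{HBDS23} gave an upper bound with exponent linear in the dimension and used it to bound the size of neural networks. Tran and Wang~\cite{TW24} studied minimal decompositions in the language of tropical rational functions; the geometric counterpart is the theory of minimal pairs of convex sets~\cite{PU02}. The closest work to ours is~\cite{BGH25}, where the decompositions compatible with a fixed complex are shown to form a polyhedron, with the minimal ones among its vertices. We allow $g$ and $h$ to have any complex whatever. We know of no earlier superpolynomial lower bound on $\dc(n,q)$. The recent theorem that two hidden ReLU layers compute every piecewise linear function~\cite{BHRSY26,Zim26} concerns a different measure, namely depth, and places no limit on the number of convex summands.

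It matters that the cells of a complex meet in common faces. If that requirement is dropped, there is a short exponential lower bound, which we give in Appendix~\ref{app:lax}. It exploits the mismatch between neighbouring cells, and so does not apply to $\dc(n,q)$. Our examples have no such mismatch. One question that we do not settle is whether $\dc(n,q)$ is quasi-polynomial or larger when $n$ and $q$ are polynomially related.

In Section~\ref{sec:fun} we set up the representation of convex functions and the passage to the tip of the cone. The two facts needed later are Lemmas~\ref{lem:tip} and~\ref{lem:flat}.

In Section~\ref{sec:paths} we associate a function to every monotone polygonal path. Proposition~\ref{prop:cells} shows that it has few pieces. Theorem~\ref{thm:support} shows that, for suitable paths, the convex part of any decomposition involves a valuation with large support.

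In Section~\ref{sec:lift} we convert the size of a support into a number of pieces; this is Theorem~\ref{thm:lift}.

In Section~\ref{sec:bounds} we combine these results in Theorem~\ref{thm:main}. The two bounds displayed above are Corollaries~\ref{cor:super} and~\ref{cor:fixed}, and the statement on regular refinements is Corollary~\ref{cor:regular}.

\medskip
\noindent{\bf Terminology}. We use the elementary theory of convex polyhedra, for which~\cite{DRS10} is a convenient reference. Polyhedra are closed and convex, and both the empty set and the polyhedron itself count as faces. We write $[m]$ for $\{1,\dots,m\}$. For a finite set $I$, vectors in $\R^I$ are compared coordinatewise, $\ip{\cdot}{\cdot}$ is the standard inner product, and $\norm{\cdot}$ is the maximum norm. The indicator vector of $U\subseteq I$ is $\one_U$, and $\one$ is $\one_I$. For $R\subseteq I$ we identify $\R^R$ with the vectors in $\R^I$ that vanish outside $R$. A \emph{valuation} on $I$ is a vector $a\geq 0$ in $\R^I$; its \emph{mass} is $\ip{a}{\one}$, and its \emph{support} is the set of its nonzero coordinates. A \emph{distribution} is a valuation of mass~$1$.

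\tableofcontents

\section{Convex functions as functionals}\label{sec:fun}

We first fix the way in which pieces are counted and recall the known upper bound. We then turn to monotone convex functions, and replace their valuations by distributions.

\subsection{Pieces and decompositions}

\begin{defi}
A \emph{subdivision} of $\R^n$ is a finite set of $n$-dimensional polyhedra, its \emph{cells}, which cover $\R^n$ and any two of which meet in a common face. A function $f\colon\R^n\to\R$ is \emph{piecewise linear} if it is affine on each cell of some subdivision. The least number of cells of such a subdivision is the \emph{number of pieces} of $f$, written $\pc(f)$.
\end{defi}

So subdivisions are just the sets of maximal cells of polyhedral complexes covering $\R^n$. A \emph{wall} is a common facet of two cells. A function that is affine on the cells is convex if, and only if, it is convex across every wall, since almost every line segment avoids the faces of codimension two.

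\begin{lem}\label{lem:pullback}
If $f\colon\R^{n'}\to\R$ is piecewise linear and $T\colon\R^n\to\R^{n'}$ is affine, then $f\circ T$ is piecewise linear and $\pc(f\circ T)\leq\pc(f)$.
\end{lem}
\begin{proof}
The preimages of the cells of a subdivision for $f$ are polyhedra covering $\R^n$, and $f\circ T$ is affine on each. The preimage of a face is a face of the preimage, so any two of them meet in a common face. Discard repetitions and those of dimension less than $n$. The union of the rest is closed and dense, and so is still $\R^n$.
\end{proof}

A \emph{presentation} of a convex function $g$ is an expression
\[ g(x)=\max_{k\in\cK}\big(\ip{a_k}{x}+c_k\big) \]
with $\cK$ finite. We do not require it to be irredundant. An index $k$ is \emph{active} at $x$ if the maximum at $x$ is attained at $k$. A convex piecewise linear function is the maximum of the affine functions on its cells; conversely, the full-dimensional regions on which the members of a presentation are active form a subdivision. Hence $\pc(g)$ is the least size of a presentation of $g$.

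The following bound is known (compare~\cite{KS87,HBDS23,BGH25}); we include the argument for completeness.

\begin{prop}\label{prop:upper}
For all $n$ and $q$ we have $\dc(n,q)\leq q^{2n}$.
\end{prop}
\begin{proof}
Let $f$ be affine on the cells of a subdivision with at most $q$ cells. The walls span $r\leq\binom q2$ hyperplanes, say the zero sets of the affine functions $\ell_1,\dots,\ell_r$. Put $h=\lambda\sum_i|\ell_i|$. Both $h$ and $f+h$ are affine on each region of the arrangement of these hyperplanes, and for large $\lambda$ both are convex across each of its walls. The arrangement has at most $\sum_{j\leq n}\binom rj\leq(r+1)^n\leq q^{2n}$ regions.
\end{proof}

For the lower bounds we need only a weak consequence of the equation $f=g-h$.

\begin{defi}
A function $\varphi\colon\R^n\to\R$ is \emph{nearly convex} if, for all $x$ and $y$:
\[ \varphi\Big(\frac{x+y}{2}\Big)\ \leq\ \frac{\varphi(x)+\varphi(y)}{2}+1 \]
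\end{defi}

If $h$ is convex and $|f-(g-h)|\leq 1/2$ everywhere, then $g-f$ is nearly convex. Near convexity is preserved by adding affine functions, by precomposing with affine maps, and by pointwise limits.

\subsection{Passing to the tip of the cone}

A presentation is \emph{positive} if all the $a_k$ are valuations, and \emph{normalised} if they are all distributions. A function with a positive presentation is monotone. A function $\rho$ on $\R^R$ with a normalised presentation also satisfies
\begin{equation}\label{eq:norm}
\rho(\xi+s\one_R)=\rho(\xi)+s,\qquad |\rho(\xi)-\rho(\xi')|\leq\norm{\xi-\xi'}
\end{equation}
for all $\xi,\xi'\in\R^R$ and $s\in\R$.

The masses occurring in a positive presentation may differ by arbitrarily large factors. They can nevertheless all be made equal to $1$ if we keep track of only one level set.

\begin{lem}\label{lem:tip}
Let $G\colon\R^R\to\R$ have a positive presentation, and suppose that $\inf G<G(0)$. Then there is a function $\rho\colon\R^R\to\R$ with a normalised presentation such that $\rho(0)=0$ and, for all $\xi$:
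\[ G(\xi)\leq G(0)\iff\rho(\xi)\leq 0 \]
\end{lem}
\begin{proof}
Write $G(\xi)=\max_k(\ip{a_k}{\xi}+c_k)$. If $a_k=0$ then $c_k\leq\inf G<G(0)$. So such an index imposes no condition on the set where $G\leq G(0)$, and it is not active at $0$. We can therefore take
\[ \rho(\xi)=\max_{k:\,a_k\neq0}\frac{\ip{a_k}{\xi}+c_k-G(0)}{\ip{a_k}{\one_R}} \qedhere\]
\end{proof}

The benefit of normalising is that slopes along a line are now bounded. So on some part of a long line segment, a single distribution is almost optimal throughout.

\begin{lem}\label{lem:flat}
Let $\rho\colon\R^R\to\R$ have a normalised presentation, let $e\in\R^R$ have $\norm e\leq1$, let $p>0$, and let $H$ be a positive integer. Then there are $\nu\in\{0,\dots,H-1\}$ and a distribution $\mu$ on $R$ such that
\[ \rho(\tau e+\zeta)\ \geq\ \rho(\tau e)+\ip{\mu}{\zeta}-\frac{2p}{H} \]
for all $\tau\in[\nu p,(\nu+1)p]$ and all $\zeta\in\R^R$.
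\end{lem}
\begin{proof}
The function $\eta(\tau)=\rho(\tau e)$ is convex and piecewise linear. Its right derivative $\eta'$ is nondecreasing and, by~\eqref{eq:norm}, takes its values in $[-1,1]$. So there is a $\nu<H$ with $\eta'((\nu+1)p)-\eta'(\nu p)\leq 2/H$. Choose a member $\ip{\mu}{\cdot}+\beta$ of the presentation that is active at $\tau e$ for all $\tau$ in a right neighbourhood of $\nu p$. The function $\eta(\tau)-\ip{\mu}{\tau e}-\beta$ vanishes at $\nu p$ and has slope at most $2/H$ on $[\nu p,(\nu+1)p]$, so it is at most $2p/H$ there. For $\tau$ in that interval we therefore have
\[ \rho(\tau e+\zeta)\geq\ip{\mu}{\tau e+\zeta}+\beta\geq\eta(\tau)+\ip{\mu}{\zeta}-\frac{2p}{H}\qedhere\]
\end{proof}

\begin{rem}({\bf Historical Notes and References})
When the constants $c_k$ vanish, a positive presentation defines the functional $x\mapsto\sup_{a\in X}\ip ax$ of the convex set $X$ generated by the $a_k$. This is the finite case of the functional representation of the lower powercone, and the normalised functionals are among those representing the lower mixed powerdomain; see~\cite[Section 4.1]{KP17}. The construction in Lemma~\ref{lem:tip} is, up to signs, the familiar one that obtains a convex risk measure from its acceptance set~\cite{FS02}. Lemma~\ref{lem:flat} is a simple instance of the pigeonhole argument of quantitative differentiation~\cite{Che12}.
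\end{rem}

\section{Paths and their envelopes}\label{sec:paths}

We now introduce the functions from which our examples are built. Each is the value of a game in which one player chooses a point on a path and the other then chooses a coordinate. We show that such functions have few pieces, construct particular paths, and analyse the decompositions of the resulting functions.

\subsection{Envelopes}

\begin{defi}
Let $I$ be the disjoint union of two nonempty finite sets $I_+$ and $I_-$. A \emph{path} with $B$ \emph{segments} is a continuous map $\gamma\colon\R\to\R^I$ that is affine on each of the $B$ closed intervals into which some $B-1$ points divide $\R$, and whose coordinate $\gamma_i$ is strictly increasing for $i\in I_+$ and strictly decreasing for $i\in I_-$. Its \emph{envelope} is the function $f_\gamma\colon\R^I\to\R$ given by:
\[ f_\gamma(x)=\min_{t\in\R}\ \max_{i\in I}\,\big(x_i-\gamma_i(t)\big) \]
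\end{defi}

\begin{prop}\label{prop:cells}
Let $\gamma$ be a path with $B$ segments.
\begin{enumerate}
\item Every $x\in\R^I$ can be written in exactly one way as
\[ x=s\one+\gamma(t)-y \]
with $s,t\in\R$ and with $y\geq0$ vanishing at some point of $I_+$ and at some point of $I_-$. The minimum defining $f_\gamma(x)$ is attained at $t$, and $f_\gamma(x)=s$.
\item The envelope is piecewise linear, and $\pc(f_\gamma)\leq B\,|I_+|\,|I_-|$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) As a function of $t$, the maximum of $x_i-\gamma_i(t)$ over $I_+$ is a continuous, strictly decreasing bijection of $\R$, and the maximum over $I_-$ is a continuous, strictly increasing one. They agree at exactly one point, and the larger of the two is least there. A representation of the stated form says precisely that both take the value $s$ at $t$.

(2) For $i\in I_+$ and $j\in I_-$, put $Y_{ij}=\{y\geq0\mid y_i=y_j=0\}$. For each segment $J\subseteq\R$, the map $(s,t,y)\mapsto s\one+\gamma(t)-y$ is affine on the $|I|$-dimensional polyhedron $\R\times J\times Y_{ij}$, and by (1) it is injective there. So it is an affine isomorphism onto an $|I|$-dimensional polyhedron $C(J,i,j)$, on which $f_\gamma=s$ is affine. By existence in (1), these polyhedra cover $\R^I$. By uniqueness, $C(J,i,j)\cap C(J',i',j')$ is the image of
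\[ \R\times(J\cap J')\times(Y_{ij}\cap Y_{i'j'}) \]
which is a face of both parameter polyhedra. So the $C(J,i,j)$ are the cells of a subdivision.
\end{proof}

\subsection{Paths with nested detours}

Our paths follow a straight line, except for detours in which some of the coordinates are raised. Each detour contains smaller detours. The coordinates to be raised are prescribed by the following data.

\begin{defi}
Let $m,b\geq2$ and $d\geq1$. A \emph{scheme} of type $(m,b,d)$ consists of $d$ partitions
\[ [m]=U_{l,1}\cup\dots\cup U_{l,b}\qquad(l=1,\dots,d) \]
each into $b$ classes, such that $U_{1,j_1}\cup\dots\cup U_{d,j_d}\neq[m]$ for all $j_1,\dots,j_d$.
\end{defi}

\begin{exa}\label{exa:schemes}
Taking the partition into singletons $m-1$ times gives a scheme of type $(m,m,m-1)$. Identifying $[2^d]$ with $\{0,1\}^d$, and letting the $l$th partition sort words by their $l$th digit, gives a scheme of type $(2^d,2,d)$.
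\end{exa}

\begin{constr}\label{con:path}
Fix a scheme of type $(m,b,d)$. Put $I_\pm=[m]\times\{\pm\}$, so that $I=[m]\times\{+,-\}$, and put $e=\one_{I_+}-\one_{I_-}$. For $U\subseteq[m]$ write $\widehat U=U\times\{+,-\}$.

Set $H=80b^2$ and $\Delta_{d+1}=1$. For $l=d,\dots,1$ in turn, set
\[ \delta_l=24b\,\Delta_{l+1},\qquad p_l=5b\,\delta_l,\qquad \Delta_l=Hp_l \]
We divide $[0,\Delta_l]$ into $H$ \emph{periods} of length $p_l$, and each period into $b$ \emph{slots} of length $5\delta_l$. The $j$th slot of the period $[\nu p_l,(\nu+1)p_l]$ begins at
\[ \tau_{l,\nu,j}=\nu p_l+5(j-1)\delta_l\qquad(0\leq\nu<H,\ 1\leq j\leq b) \]
Define maps $w_l\colon\R\to\R^I$, vanishing outside the open interval from $0$ to $\Delta_l$, by downward recursion. Put $w_{d+1}=0$, and on each slot put
\[ w_l(\tau_{l,\nu,j}+\tau)=\min\Big(\frac\tau2,\ \delta_l,\ \frac{5\delta_l-\tau}2\Big)\,\one_{\widehat U_{l,j}}+w_{l+1}(\tau-2\delta_l)\qquad(0\leq\tau\leq5\delta_l) \]
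Finally, put
\[ \gamma(t)=te+w_1(t) \]

The first summand in the definition of $w_l$ is constant for $2\delta_l\leq\tau\leq3\delta_l$. As $\Delta_{l+1}\leq\delta_l$, the second vanishes outside that interval. So, by induction, every coordinate of $w_l$ is continuous with slopes in $\{0,\pm1/2\}$, and $\gamma$ is a path. There are $L=80b^3$ slots, and each contributes at most four breakpoints besides those of its copy of $w_{l+1}$. So $\gamma$ can be taken to have
\begin{equation}\label{eq:segments}
B\ \leq\ 1+4(L+\dots+L^d)\ \leq\ 5\,(80b^3)^d
\end{equation}
segments.
\end{constr}

Call $t\in\R$ an \emph{origin of level $l$}, for $1\leq l\leq d+1$, if
\[ \gamma(t+\tau)=\gamma(t)+\tau e+w_l(\tau)\qquad(0\leq\tau\leq\Delta_l) \]
Then $0$ is an origin of level $1$. The next lemma expresses the self-similarity of the path.

\begin{lem}\label{lem:origin}
Let $t$ be an origin of level $l\leq d$, and let $\tau^*=\tau_{l,\nu,j}+2\delta_l$ for some $\nu$ and $j$. Then $t+\tau^*$ is an origin of level $l+1$, and
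\[ \gamma(t+\tau^*)=\gamma(t)+\tau^*e+\delta_l\one_{\widehat U_{l,j}} \]
\end{lem}
\begin{proof}
For $0\leq\tau\leq\Delta_{l+1}$ we have $w_l(\tau^*+\tau)=\delta_l\one_{\widehat U_{l,j}}+w_{l+1}(\tau)$, and $w_{l+1}(0)=0$.
\end{proof}

\subsection{Large supports}

On each of its pieces, $f_\gamma$ depends on just two coordinates. We now show that a monotone convex function $g$ with $g-f_\gamma$ nearly convex must somewhere depend on $d$ of them.

The idea is as follows. By Lemma~\ref{lem:flat}, there is a period during which one distribution $\mu$ describes a level set of $g$ almost exactly. In that period the path makes a detour raising a class of coordinates that carries a good share of $\mu$. We raise those coordinates by only half the height of the detour. They are then too low to affect $f_\gamma$ nearby, but high enough that $g$ must depend on one of them. We hold them fixed, and repeat the argument inside the detour with the remaining coordinates.

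\begin{thm}\label{thm:support}
Let $\gamma$ be obtained by Standard Construction~\ref{con:path} from a scheme of type $(m,b,d)$. Let $g(x)=\max_{k\in\cK}(\ip{a_k}{x}+c_k)$ be a positive presentation such that $g-f_\gamma$ is nearly convex. Then the support of some $a_k$ has at least $d$ elements.
\end{thm}
\begin{proof}
For $1\leq l\leq d+1$, a \emph{position of level $l$} consists of a set
\[ R=I\setminus\big(\widehat U_{1,j_1}\cup\dots\cup\widehat U_{l-1,j_{l-1}}\big) \]
for some $j_1,\dots,j_{l-1}$, a real number $s$, an origin $t$ of level $l$, and a point $x\in\R^I$, with the following two properties.
\begin{itemize}
\item[(P1)] The vector $y=s\one+\gamma(t)-x$ vanishes on $R$, and $y_i\geq4\Delta_l$ for $i\notin R$.
\item[(P2)] If $\xi\in\R^R$ has $\norm\xi\leq3\Delta_l$ and $k$ is active at $x+\xi$, then the support of $a_k$ has at least $l-1$ elements outside $R$.
\end{itemize}
Taking $R=I$, $s=t=0$, and $x=\gamma(0)$ gives a position of level $1$. A position of level $d+1$ proves the theorem, by (P2) with $\xi=0$. So suppose given a position of level $l\leq d$; we construct one of level $l+1$. Write $\Delta$, $\delta$, $p$ for $\Delta_l$, $\delta_l$, $p_l$, and put $\theta=3\Delta_{l+1}$. The choice of constants gives
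\begin{equation}\label{eq:theta}
\theta=\frac{\delta}{8b}=\frac{2p}{H}
\end{equation}
Define $G\colon\R^R\to\R$ by $G(\xi)=g(x+\xi)$. It has a positive presentation, and so is monotone.

We first check that $\inf G<G(0)$. Write $R=\widehat{R_0}$. The set $R_0$ has at least two elements, as otherwise one further class from the $l$th partition would complete a cover of $[m]$. Choose distinct $u,u'\in R_0$, and let $\xi^u$ be $-8\Delta$ times the indicator vector of $R\setminus\{(u,+),(u,-)\}$; define $\xi^{u'}$ in the same way. By (P1) and Proposition~\ref{prop:cells}(1),
\[ f_\gamma(x+\xi^u)=f_\gamma(x+\xi^{u'})=s \]
The midpoint $\bar\xi$ of $\xi^u$ and $\xi^{u'}$ satisfies $\bar\xi\leq-4\Delta\one_R$. So, by (P1), $x+\bar\xi\leq(s-4\Delta)\one+\gamma(t)$, whence $f_\gamma(x+\bar\xi)\leq s-4\Delta$. Near convexity of $g-f_\gamma$ and monotonicity of $G$ now give
\[ G(\bar\xi)-(s-4\Delta)\ \leq\ \frac{G(\xi^u)+G(\xi^{u'})}2-s+1\ \leq\ G(0)-s+1 \]
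As $\Delta\geq1$, we obtain $G(\bar\xi)<G(0)$.

We next choose a detour. Let $\rho$ be obtained from $G$ by Lemma~\ref{lem:tip}, and let $e_R\in\R^R$ agree with $e$ on $R$. Apply Lemma~\ref{lem:flat} to $\rho$, $e_R$, $p$, and $H$, obtaining $\nu$ and $\mu$. The $b$ sets $\widehat U_{l,j}\cap R$ partition $R$, so for some $j$ the set $U=\widehat U_{l,j}\cap R$ satisfies $\ip{\mu}{\one_U}\geq1/b$. Put
\[ \tau^*=\tau_{l,\nu,j}+2\delta,\qquad \sigma=\rho(\tau^*e_R)+\theta,\qquad \xi^*=\tau^*e_R-\sigma\one_R \]
Then $\tau^*\in[\nu p,(\nu+1)p]\subseteq[0,\Delta]$. From~\eqref{eq:norm} and $\rho(0)=0$ we get
\begin{equation}\label{eq:sizes}
|\sigma|\leq\Delta+\theta,\qquad\norm{\xi^*}\leq2\Delta+\theta,\qquad\rho(\xi^*)=-\theta
\end{equation}
Let $\zeta\in\R^R$ have $\norm\zeta\leq\theta$. On the one hand, $\rho(\xi^*+\zeta)\leq0$. On the other hand, Lemma~\ref{lem:flat} and~\eqref{eq:theta} give
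\begin{align*}
\rho\big(\xi^*+\zeta+\tfrac\delta2\one_U\big)
 &=\rho\big(\tau^*e_R+\zeta+\tfrac\delta2\one_U\big)-\sigma\\
 &\geq\rho(\tau^*e_R)+\ip\mu\zeta+\frac{\delta}{2b}-\theta-\sigma\\
 &\geq\frac\delta{2b}-3\theta\ =\ \theta\ >\ 0
\end{align*}
By the defining property of $\rho$, it follows that
\[ g(x+\xi^*+\zeta)\ \leq\ G(0)\ <\ g\big(x+\xi^*+\zeta+\tfrac\delta2\one_U\big) \]
A member of the presentation that is active at the second of these two points therefore takes a strictly smaller value at the first. The points differ only on $U$, and so we have shown:
\begin{equation}\label{eq:meets}
\text{if $\norm\zeta\leq\theta$ and $k$ is active at $x+\xi^*+\zeta+\tfrac\delta2\one_U$, then the support of $a_k$ meets $U$.}
\end{equation}

The new position is
\[ R'=R\setminus U,\qquad s'=s-\sigma,\qquad t'=t+\tau^*,\qquad x'=x+\xi^*+\tfrac\delta2\one_U \]
The set $R'$ has the required form, with $j_l=j$. By Lemma~\ref{lem:origin}, $t'$ is an origin of level $l+1$, and $y'=s'\one+\gamma(t')-x'$ is given by
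\[ y'=y+(\tau^*e-\sigma\one-\xi^*)+\delta\one_{\widehat U_{l,j}}-\tfrac\delta2\one_U \]
Both $y$ and the bracket vanish on $R$. So $y'$ vanishes on $R'$, and on $U$ it equals $\delta/2\geq4\Delta_{l+1}$. Outside $R$ we have $\xi^*=0$, and so, by (P1) and~\eqref{eq:sizes},
\[ y'_i\ \geq\ 4\Delta-\tau^*-|\sigma|\ \geq\ 2\Delta-\theta\ \geq\ 4\Delta_{l+1} \]
This proves (P1) for the new position.

For (P2), let $\zeta\in\R^{R'}$ have $\norm\zeta\leq3\Delta_{l+1}=\theta$, and let $k$ be active at $x'+\zeta$. We have $x'+\zeta=x+\xi$, where $\xi=\xi^*+\zeta+\frac\delta2\one_U$ lies in $\R^R$ and
\[ \norm\xi\leq2\Delta+2\theta+\delta/2\leq3\Delta \]
So the support of $a_k$ has at least $l-1$ elements outside $R$, by (P2) for the old position. By~\eqref{eq:meets} it has a further element in $U$. It therefore has at least $l$ elements outside $R'$, as required.
\end{proof}

\section{From supports to pieces}\label{sec:lift}

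One valuation with large support does not by itself force many pieces. In this section we replace each coordinate by a choice between $M$ alternatives, and show that a piece depending on $d$ coordinates must then commit itself to $d$ of these choices. The alternatives are placed on a parabola, so that each coordinate costs only three dimensions, however large $M$ is.

\begin{constr}\label{con:lift}
Fix a positive integer $M$. For $\alpha\in[M]$ put $v_\alpha=(1,2\alpha,-\alpha^2)\in\R^3$, and define $\Phi\colon\R^3\to\R$ by
\[ \Phi(z)=\max_{\alpha\in[M]}\ip{v_\alpha}{z} \]
The \emph{$M$-fold lifting} of a function $f\colon\R^I\to\R$ is the function $f^{[M]}\colon(\R^3)^I\to\R$ given by:
\[ f^{[M]}\big((z_i)_{i\in I}\big)=f\big((\Phi(z_i))_{i\in I}\big) \]
\end{constr}

Put $u_0=(1,0,0)$, so that $\ip{v_\alpha}{u_0}=1$ for every $\alpha$. The alternatives can be singled out as follows.

\begin{lem}\label{lem:generic}
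Let $A\subseteq\R^3$ be finite. For each $\alpha\in[M]$ there is a $u_\alpha\in\R^3$ such that:
\begin{enumerate}
\item $\ip{v_\alpha}{u_\alpha}=0$, and $\ip{v_\beta}{u_\alpha}<0$ for all $\beta\neq\alpha$;
\item every $a\in A$ with $\ip{a}{u_\alpha}=0$ is a scalar multiple of $v_\alpha$.
\end{enumerate}
\end{lem}
\begin{proof}
The vectors satisfying (1) form an open subset of the plane orthogonal to $v_\alpha$. It is nonempty, since the inner product of $(-\alpha^2,\alpha,1)$ with $v_\beta$ is $-(\alpha-\beta)^2$. Each $a\in A$ that is not a multiple of $v_\alpha$ is orthogonal to only one line through the origin in that plane. Choose $u_\alpha$ in the open set and off these finitely many lines.
\end{proof}

\begin{thm}\label{thm:lift}
Let $f\colon\R^I\to\R$ have the following property: every positive presentation of a function whose difference with $f$ is nearly convex contains a valuation with at least $d$ elements in its support. If $g$ is convex and piecewise linear and $g-f^{[M]}$ is nearly convex, then $\pc(g)\geq M^d$.
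\end{thm}

\noindent Here the difference is taken in the order of Theorem~\ref{thm:support}, with $f$ subtracted.

\begin{proof}
Take $I=[r]$, and take any presentation
\[ g(z)=\max_{k\in\cK}\Big(\sum_{i=1}^r\ip{a_{k,i}}{z_i}+c_k\Big) \]
with $a_{k,i}\in\R^3$. We have to show that $|\cK|\geq M^d$. Choose the $u_\alpha$ by Lemma~\ref{lem:generic}, taking for $A$ the set of all differences $a_{k,i}-a_{k',i}$.

We define a nonempty set $\cK_\omega\subseteq\cK$ for each word $\omega$ over $[M]$ of length at most $r$. For the empty word it is $\cK$. If $\omega$ has length $i-1$, then $\cK_{\omega\alpha}$ consists of those $k\in\cK_\omega$ at which $\ip{a_{k,i}}{u_\alpha}$ is greatest. Put $\lambda_{k,i}=\ip{a_{k,i}}{u_0}$. For $\omega\in[M]^r$ and $k\in\cK_\omega$, put
\[ \lambda^\omega_i=\min_{k'\in\cK_\omega}\lambda_{k',i},\qquad D(k,\omega)=\{i\in[r]\mid\lambda_{k,i}>\lambda^\omega_i\} \]

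Our first claim is that for every $\omega=\alpha_1\cdots\alpha_r$ there is a $k\in\cK_\omega$ with $|D(k,\omega)|\geq d$. The set $\cK_\omega$ is defined by a lexicographic maximisation. So, for a sufficiently small $\varepsilon>0$, it is exactly the set of those $k\in\cK$ that maximise $\sum_i\varepsilon^i\ip{a_{k,i}}{u_{\alpha_i}}$. Let $\kappa$ be the maximum. For $T\geq0$ and $x\in\R^r$, define $z(T,x)\in(\R^3)^r$ by
\[ z(T,x)_i=T\varepsilon^iu_{\alpha_i}+x_iu_0 \]
By Lemma~\ref{lem:generic}(1) we have $\Phi(z(T,x)_i)=x_i$, and so $f^{[M]}(z(T,x))=f(x)$. As $z(T,x)$ is affine in $x$, the function
\[ x\ \longmapsto\ g(z(T,x))-T\kappa-\sum_i\lambda_i^\omega x_i-f(x) \]
is nearly convex. As $T\to\infty$ it converges pointwise to $g_\omega-f$, where
\[ g_\omega(x)=\max_{k\in\cK_\omega}\Big(\sum_i(\lambda_{k,i}-\lambda_i^\omega)\,x_i+c_k\Big) \]
So $g_\omega-f$ is nearly convex. The displayed presentation of $g_\omega$ is positive, and the supports of its valuations are the sets $D(k,\omega)$. The claim follows from the hypothesis on $f$.

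Our second claim is that if $k\in\cK_\omega\cap\cK_{\omega'}$ for distinct $\omega,\omega'\in[M]^r$, and $i$ is the first place at which the two words differ, then $i\notin D(k,\omega)$. Let $\pi$ be their common prefix of length $i-1$, and let $\alpha\neq\alpha'$ be their $i$th letters. Take any $k'\in\cK_\omega$. Both $k$ and $k'$ lie in $\cK_{\pi\alpha}$, so $a_{k,i}-a_{k',i}$ is orthogonal to $u_\alpha$. By Lemma~\ref{lem:generic}(2) it is a multiple of $v_\alpha$, and taking the inner product with $u_0$ identifies the multiple:
\[ a_{k,i}-a_{k',i}=(\lambda_{k,i}-\lambda_{k',i})\,v_\alpha \]
Since $k\in\cK_{\pi\alpha'}$ and $k'\in\cK_\pi$, the inner product of the left-hand side with $u_{\alpha'}$ is nonnegative. But $\ip{v_\alpha}{u_{\alpha'}}<0$, and so $\lambda_{k,i}\leq\lambda_{k',i}$. As $k'$ was arbitrary, $\lambda_{k,i}=\lambda_i^\omega$, which proves the claim.

It remains to count. For $k\in\cK$, let $W_k$ be the set of those $\omega\in[M]^r$ with $k\in\cK_\omega$ and $|D(k,\omega)|\geq d$. By the first claim, the $W_k$ cover $[M]^r$. If $W_k$ is nonempty, consider the tree of prefixes of its words. Every node has at most $M$ children. By the second claim, the prefix of length $i-1$ of a word $\omega\in W_k$ has only one child whenever $i\in D(k,\omega)$. So a walk from the root that chooses uniformly among the children at each step reaches each word of $W_k$ with probability at least $M^{-(r-d)}$. Hence $|W_k|\leq M^{r-d}$. We conclude that $M^r\leq|\cK|\,M^{r-d}$.
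\end{proof}

\begin{rem}({\bf Historical Notes and References})
Composing a function with a small gadget, so as to turn a bound on the number of variables involved into a bound on size, is a well-established method in complexity theory; see, for example, Krause and Pudl\'ak~\cite{KrP97} and Raz and McKenzie~\cite{RM99}. Theorem~\ref{thm:lift} is a version of that method for convex functions, with faces of the set of gradients taking the place of restrictions. The final count is Kraft's inequality. There is also an analogy between our results and the gap between partitions into rectangles and deterministic communication protocols~\cite{GPW18}, with subdivisions corresponding to partitions and convex functions to protocols. No result from that area is used here.
\end{rem}

\section{Lower bounds}\label{sec:bounds}

We can now put the two constructions together. Lifting multiplies the number of pieces of an envelope by only $M^2$, because each piece involves two coordinates, whereas it gives a lower bound of $M^d$ for decompositions.

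\begin{thm}\label{thm:main}
Suppose that there is a scheme of type $(m,b,d)$, and let $M$ be a positive integer. Then there is a piecewise linear function $F\colon\R^{6m}\to\R$ with the following properties.
\begin{enumerate}
\item $\pc(F)\leq5\,(80b^3)^d\,m^2M^2$.
\item If $g$ is convex and piecewise linear, $h$ is convex, and $|F-(g-h)|\leq1/2$ everywhere, then $\pc(g)\geq M^d$.
\item In every decomposition $F=g-h$ we have $\pc(g)\geq M^d$ and $\pc(h)\geq M^d/\pc(F)$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\gamma$ be the path of Standard Construction~\ref{con:path}, and let $F=f_\gamma^{[M]}$. As $|I|=2m$, this is a function on $\R^{6m}$. Explicitly:
\[ F(z)=\min_{t\in\R}\ \max_{(i,\alpha)\in I\times[M]}\big(\ip{v_\alpha}{z_i}-\gamma_i(t)\big) \]

(1) Define a path $\tilde\gamma$, with index sets $I_+\times[M]$ and $I_-\times[M]$, by $\tilde\gamma_{(i,\alpha)}=\gamma_i$. It has the same segments as $\gamma$. The formula above exhibits $F$ as the composite of $f_{\tilde\gamma}$ with the linear map $z\mapsto(\ip{v_\alpha}{z_i})_{i,\alpha}$. The bound follows from Lemma~\ref{lem:pullback}, Proposition~\ref{prop:cells}(2), and~\eqref{eq:segments}.

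(2) The function $g-F$ is nearly convex. By Theorem~\ref{thm:support}, $f_\gamma$ satisfies the hypothesis of Theorem~\ref{thm:lift}, and that theorem gives the bound.

(3) The first inequality is a special case of (2). For the second, the convex function $g=F+h$ is affine on each intersection of a cell for $F$ with a cell for $h$, and so $\pc(g)\leq\pc(F)\pc(h)$.
\end{proof}

The binary scheme gives the negative answer to the question of Brandenburg, Grillo, and Hertrich.

\begin{cor}\label{cor:super}
Let $d\geq1$, $n=6\cdot2^d$, and $q=2^{16d}$. Then $n\leq q$ and
\[ \dc(n,q)\ \geq\ 2^{d^2}\ =\ q^{(\log_2q)/256} \]
In particular, $\dc(n,q)$ is not bounded by any polynomial in $n$ and $q$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:main} to the scheme of type $(2^d,2,d)$ of Example~\ref{exa:schemes}, with $M=2^d$. We have $\pc(F)\leq5\cdot640^d\cdot2^{4d}=5\cdot10240^d\leq2^{16d}$.
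\end{proof}

The scheme of singletons shows that Proposition~\ref{prop:upper} has the right order of exponent once $q$ is large.

\begin{cor}\label{cor:fixed}
If $n\geq12$ and $q\geq n^n$, then
\[ q^{n/90}\ \leq\ \dc(n,q)\ \leq\ q^{2n} \]
\end{cor}
\begin{proof}
Only the lower bound remains to be shown. Put $m=\lfloor n/6\rfloor$ and $M=\lfloor q^{1/4}\rfloor$, and apply Theorem~\ref{thm:main} to the scheme of type $(m,m,m-1)$. As $80m^3\leq n^3$ and $m\leq n/6$, we have
\[ \pc(F)\ \leq\ (80m^3)^m\,M^2\ \leq\ n^{n/2}q^{1/2}\ \leq\ q \]
Regard $F$ as a function on $\R^n$ that ignores the last $n-6m$ coordinates. By Lemma~\ref{lem:pullback} this does not increase its number of pieces, and any decomposition of it restricts to one on $\R^{6m}$ with no more pieces. So $\dc(n,q)\geq M^{m-1}$. Finally, $m-1\geq n/18$ since $n\geq12$, and $M\geq q^{1/5}$ since $q\geq12^{12}$.
\end{proof}

We end with a formulation in which no function is mentioned. A subdivision is \emph{regular} if its cells are the maximal full-dimensional polyhedra on which some convex piecewise linear function is affine. It \emph{refines} another subdivision if each of its cells is contained in a cell of the other.

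\begin{cor}\label{cor:regular}
For $n$ and $q$ as in Corollary~\ref{cor:super}, there is a subdivision of $\R^n$ with at most $q$ cells every regular refinement of which has at least $q^{(\log_2q)/256}$ cells. For $n$ and $q$ as in Corollary~\ref{cor:fixed}, the same holds with the bound $q^{n/90}$.
\end{cor}
\begin{proof}
In each case, take a subdivision with at most $q$ cells on which the corresponding function $F$ is affine. Consider a regular refinement with $N$ cells, given by a convex function $g$. Then $F$ is affine on its cells, and $g$ is strictly convex across each of its walls. So $\lambda g-F$ is convex for large $\lambda$. By Theorem~\ref{thm:main}(3), applied after restricting to $\R^{6m}$, we have $N\geq\pc(\lambda g)\geq M^d$.
\end{proof}

\begin{rem}({\bf Historical Notes and References})
Non-regular subdivisions have long been known, and are treated at length in~\cite{DRS10}. That regularity can always be restored by refinement is the combinatorial form of Chow's lemma for toric varieties; Adiprasito and Izmestiev~\cite{AI15} show that, for triangulations of polytopes, iterated derived subdivisions suffice. Corollary~\ref{cor:regular} shows that no method of refinement can have polynomial overhead on all subdivisions.
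\end{rem}

\begin{thebibliography}{BHRSY26}

\bibitem[AI15]{AI15}
K.~Adiprasito and I.~Izmestiev.
Derived subdivisions make every PL sphere polytopal.
\emph{Israel Journal of Mathematics}, 208, 2015.

\bibitem[BGH25]{BGH25}
M.-C.~Brandenburg, M.~Grillo, and C.~Hertrich.
Decomposition polyhedra of piecewise linear functions.
In \emph{International Conference on Learning Representations}, 2025. arXiv:2410.04907.

\bibitem[BHRSY26]{BHRSY26}
F.~Brunck, C.~Hertrich, K.~Ruess, J.~Stade, and A.~Yehudayoff.
Two ReLU layers is all you need.
arXiv:2610.28587, 2026.

\bibitem[Che12]{Che12}
J.~Cheeger.
Quantitative differentiation: a general formulation.
\emph{Communications on Pure and Applied Mathematics}, 65, 2012.

\bibitem[DRS10]{DRS10}
J.~A.~De Loera, J.~Rambau, and F.~Santos.
\emph{Triangulations: Structures for Algorithms and Applications}.
Springer, 2010.

\bibitem[FS02]{FS02}
H.~F\"ollmer and A.~Schied.
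Convex measures of risk and trading constraints.
\emph{Finance and Stochastics}, 6, 2002.

\bibitem[GPW18]{GPW18}
M.~G\"o\"os, T.~Pitassi, and T.~Watson.
Deterministic communication vs.\ partition number.
\emph{SIAM Journal on Computing}, 47, 2018.

\bibitem[HBDS23]{HBDS23}
C.~Hertrich, A.~Basu, M.~Di Summa, and M.~Skutella.
Towards lower bounds on the depth of ReLU neural networks.
\emph{SIAM Journal on Discrete Mathematics}, 37, 2023.

\bibitem[KP17]{KP17}
K.~Keimel and G.~D.~Plotkin.
Mixed powerdomains for probability and nondeterminism.
\emph{Logical Methods in Computer Science}, 13(1:2), 2017.

\bibitem[KrP97]{KrP97}
M.~Krause and P.~Pudl\'ak.
On the computational power of depth-2 circuits with threshold and modulo gates.
\emph{Theoretical Computer Science}, 174, 1997.

\bibitem[KS87]{KS87}
A.~Kripfganz and R.~Schulze.
Piecewise affine functions as a difference of two convex functions.
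\emph{Optimization}, 18, 1987.

\bibitem[Mel86]{Mel86}
D.~Melzer.
On the expressibility of piecewise-linear continuous functions as the difference of two piecewise-linear convex functions.
\emph{Mathematical Programming Study}, 29, 1986.

\bibitem[PU02]{PU02}
D.~Pallaschke and R.~Urba\'nski.
\emph{Pairs of Compact Convex Sets}.
Kluwer, 2002.

\bibitem[RM99]{RM99}
R.~Raz and P.~McKenzie.
Separation of the monotone NC hierarchy.
\emph{Combinatorica}, 19, 1999.

\bibitem[TW24]{TW24}
N.~M.~Tran and J.~Wang.
Minimal representations of tropical rational functions.
\emph{Algebraic Statistics}, 15, 2024.

\bibitem[Zim26]{Zim26}
J.~P.~Zimmermann.
Two hidden layers suffice: the caterpillar net.
arXiv:2610.26795, 2026.

\end{thebibliography}

\appendix

\section{The other way of counting pieces}\label{app:lax}

One might count the pieces of a function using any covering by polyhedra with disjoint interiors, whether or not they meet in common faces. This count is at most $\pc$, and it agrees with $\pc$ on convex functions, so the lower bounds of Section~\ref{sec:bounds} hold for it as well. For this count there is also a much simpler example, with an exponential bound. It may well be known; we record it to show what the requirement of common faces rules out.

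\begin{prop}
For every $m\geq1$ there is a piecewise linear function $f$ on $\R^{m+2}$ that is affine on each of $6m+2$ polyhedra with disjoint interiors covering $\R^{m+2}$, and such that $\pc(g)\geq2^m$ in every decomposition $f=g-h$.
\end{prop}
\begin{proof}
For $u\in\R^2$ and $j\in[m]$, put
\[ r_j(u)=\max\big(0,\ \min(u_2-ju_1,\ (j+1)u_1-u_2)\big) \]
This is positive exactly on the open sector $S_j$ given by $ju_1<u_2<(j+1)u_1$, and these sectors are disjoint. For $x\in\R^m$, put
\[ f(u,x)=\sum_{j=1}^m\min\big(\max(x_j,0),\ r_j(u)\big) \]
Cut the closure of $S_j\times\R^m$ into two parts on which $r_j$ is linear, and cut each of these along $x_j=0$ and $x_j=r_j(u)$. This gives $6m$ polyhedra on which $f$ is affine. The rest of the space is covered by the two polyhedra $\{u_2\leq u_1\}$ and $\{u_2\geq u_1,\ u_2\geq(m+1)u_1\}$, on which $f$ vanishes.

Suppose that $f=g-h$ is a decomposition. Let $u\in S_j$ and $x_j=0$, and write $e_j$ for the $j$th unit vector of $\R^m$. For $0<\tau<r_j(u)$, the second difference of $f$ at $(u,x)$ with step $\tau e_j$ equals $\tau$. As $h$ is convex, it follows that
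\[ g(u,x+\tau e_j)+g(u,x-\tau e_j)-2g(u,x)\ \geq\ \tau \]
Since $g$ is convex, the left-hand side divided by $\tau$ is nondecreasing in $\tau$, and so the inequality holds for all $\tau>0$. By continuity it then holds at $u=0$ too. Thus $g(0,\cdot)$ is not affine near any point of a coordinate hyperplane. The interior of each of its cells therefore lies in a single open orthant, and so it has at least $2^m$ pieces. By Lemma~\ref{lem:pullback}, so does $g$.
\end{proof}

The polyhedra in this example do not meet in common faces along the subspace $u=0$, where the $m$ coordinate hyperplanes arrive from $m$ different sectors. It is exactly there that the $2^m$ pieces are found.

\end{document}
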